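\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\rankoff}{\operatorname{rank}_{\mathrm{off}}}

\begin{document}
\title{The Oppenheim problem for Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x_1,\ldots,x_n)$ be an indefinite real quadratic form of sufficiently large off-diagonal rank. It is shown that the values of $f$ are dense on every product of $n$ Delone subsets of $\R$ if and only if no rescaling of the variables makes all the off-diagonal coefficients algebraic. We also obtain an asymptotic formula, and a sharp upper bound, for the number of points at which $f$ lies in a fixed interval.
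\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{i,j})$ be a real symmetric matrix of order $n$, and put
\[
f(x_1,\ldots,x_n)=\sum_{i=1}^n\sum_{j=1}^n a_{i,j}x_ix_j .
\]
Oppenheim's conjecture, proved by Margulis \cite{Mar}, says that $f(\Z^n)$ is dense in $\R$ when $n\ge3$ and $f$ is nondegenerate, indefinite and not proportional to a rational form. For $n\ge5$, Eskin, Margulis and Mozes \cite{EMM} counted asymptotically the integer points at which such a form lies in a fixed interval. For irrational positive definite forms, the gaps between consecutive values tend to zero. This is due to Bentkus and G\"otze \cite{BG} for $n\ge9$, and to G\"otze \cite{Go} for $n\ge5$.

We take up the same questions when each $x_i$ runs over an arbitrary Delone set $D_i\subset\R$. This means that the distances between distinct points of $D_i$ are bounded away from zero, and that every sufficiently long interval meets $D_i$. The closest earlier work known to us is that of Sargent \cite{Sar}, who used homogeneous dynamics to study quadratic forms on cut-and-project sets. Such sets are still derived from a lattice. A general Delone set has no arithmetic structure, and it may be chosen after $f$ has been given. We know of no earlier treatment in this generality. Our aim is to decide which forms have dense values for every choice of the sets $D_i$.

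The off-diagonal rank $\rankoff(A)$ is the largest rank of a submatrix $(a_{i,j})_{i\in I,j\in J}$ with $I\cap J=\emptyset$. Such submatrices were used by Liu \cite{Liu}, Keil \cite{Keil} and Zhao \cite{Zhao} to solve quadratic equations in primes and in dense sets of integers. We say that $f$ is of \emph{algebraic type} if there are positive real numbers $\lambda_1,\ldots,\lambda_n$ such that
\[
\lambda_i\lambda_ja_{i,j}\ \text{ is algebraic for all } i\ne j.
\]
Otherwise $f$ is of \emph{transcendental type}. This is the case, for example, when $a_{1,2}a_{3,4}/(a_{2,3}a_{4,1})$ is a transcendental number.

Call a set \emph{separated} if its points are at mutual distance at least $1$. A set $D\subset\R$ has \emph{density} $\delta$ if $[0,N]$ and $[-N,0]$ each contain $(\delta+o(1))N$ of its points. Let
\[
R(N;t,h)=\#\{\mathbf x\in (D_1\times\cdots\times D_n)\cap[-N,N]^n:\ t\le f(\mathbf x)\le t+h\},
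\]
and let $V(N;t,h)$ be the volume of $\{\mathbf x\in[-N,N]^n: t\le f(\mathbf x)\le t+h\}$. In the statements below, $r_0$ is an absolute constant.

\begin{theorem}\label{thm1}
Suppose that $\rankoff(A)\ge r_0$ and that $f$ is of transcendental type. Let $D_1,\ldots,D_n$ be separated sets with densities $\delta_1,\ldots,\delta_n$, and fix $h>0$. Then, uniformly for $t\in\R$,
\[
R(N;t,h)=\delta_1\cdots\delta_nV(N;t,h)+o(N^{n-2})\qquad(N\to\infty).
\]
\end{theorem}

The next theorem makes no assumption on the type of $f$.

\begin{theorem}\label{thm2}
Suppose that $\rankoff(A)\ge r_0$, and let $D_1,\ldots,D_n$ be any separated sets. Then for $N\ge1$ and $t\in\R$,
\begin{equation}\label{upper}
R(N;t,1)\ll N^{n-2}.
\end{equation}
If the sets have densities $\delta_i$ and $h\ge1$ is fixed, then, uniformly in $t$,
\begin{equation}\label{longh}
R(N;t,h)=\delta_1\cdots\delta_nV(N;t,h)+O(h^{1/2}N^{n-2})+o(N^{n-2}).
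\end{equation}
The constants implied by $\ll$ and $O$ depend only on $f$.
\end{theorem}

The transcendence condition in Theorem \ref{thm1} cannot be relaxed.

\begin{theorem}\label{thm3}
If $f$ is of algebraic type, then there are Delone sets $D_1,\ldots,D_n$ such that every value of $f$ on $D_1\times\cdots\times D_n$ is within $1/4$ of an integer.
\end{theorem}

For forms of large off-diagonal rank, these theorems answer our question completely.

\begin{corollary}\label{cor1}
Let $f$ be indefinite with $\rankoff(A)\ge r_0$. For all Delone sets $D_1,\ldots,D_n$, the set $f(D_1\times\cdots\times D_n)$ meets every sufficiently long interval. It is dense in $\R$ for all Delone sets $D_1,\ldots,D_n$ if and only if $f$ is of transcendental type.
\end{corollary}

\begin{corollary}\label{cor2}
Let $f$ be positive definite with $\rankoff(A)\ge r_0$. On every product of Delone sets, the gaps between consecutive values of $f$ are bounded. They tend to zero on every such product if and only if $f$ is of transcendental type.
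\end{corollary}

To illustrate, consider
\[
x_1y_1+\cdots+x_{r_0}y_{r_0}+z_1z_2+z_2z_3+z_3z_4+\lambda z_4z_1.
\]
Its values at integer points are dense both for $\lambda=\sqrt2$ and for $\lambda=\pi$. They stay dense on every product of Delone sets for $\lambda=\pi$, but not for $\lambda=\sqrt2$.

The exponent in \eqref{upper} is best possible, since $f\ll N^2$ on $[-N,N]^n$. The double large sieve \cite{BI} alone gives the exponent $n-2+4/(r+2)$, where $r=\rankoff(A)$. One cannot replace the off-diagonal rank by the rank. Indeed, the numbers $\sqrt{3Nj}$ with $j\in\Z$ and $0\le j\le N/3$ form a separated set on which $x_1^2+\cdots+x_n^2$ takes some value $\gg N^{n-1}$ times.

Counting the zeros of a polynomial on a Cartesian product is the Elekes--Szab\'o problem \cite{ES,RSZ}, and \eqref{upper} gives the sharp exponent for our quadrics when the sets are well spaced. Sum-product estimates under a spacing condition were obtained by Gan and Harbuzova \cite{GH}. We do not prove the corresponding bound for arbitrary sets of $N$ real numbers. Our constant $r_0$ is effectively computable but large, and its least admissible value remains open.

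We use the circle method on the real line. As in \cite{BG}, the main point is that two frequencies at which the exponential sum is large repel each other. There this comes from a multiplicative inequality which uses the group structure of $\Z^n$. For general sets we prove repulsion only for certain pairs of frequencies, and we find enough such pairs by dividing the variables into blocks. The additive structure that we need comes from Bourgain's observation on sets of large Fourier coefficients (see \cite[\S4.6]{TV}). A related link between oscillatory bilinear forms and additive energy appears in the work of Dyatlov and Zahl \cite{DZ}. Transcendence enters through a discretized version of the theorem of Konyagin and {\L}aba \cite{KL} on sums of transcendental dilates. The sets in Theorem \ref{thm3} are subsets of Meyer's model sets \cite{Mey}.

\section{Notation}

We put $e(z)=e^{2\pi iz}$. The distance from $z\in\R$ to the nearest integer is $\|z\|$, distances in $\R^l$ are measured in the supremum norm $|\cdot|$, and $\#E$ is the cardinality of $E$. The parameter $N$ is large. Implied constants may depend on $f$ and on the ambient dimension, but never on $N$, $t$ or the sets $D_i$.

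Except in Section \ref{secalg}, the sets $D_i$ are separated. We write $D_i(N)=D_i\cap[-N,N]$, so that $\#D_i(N)\le3N$, and we may suppose that these sets are nonempty. Our exponential sum is
\[
S(\alpha)=\sum_{\mathbf x\in D_1(N)\times\cdots\times D_n(N)}e(\alpha f(\mathbf x)).
\]
The major arc and the minor arcs are
\[
\mathfrak M=\{\alpha:|\alpha|\le N^{-1}\},\qquad \mathfrak m(T)=\{\alpha:N^{-1}<|\alpha|\le T\}.
\]

For subsets of $\R^l$, we denote by $E\pm E'$ the sumset and the difference set, by $\lambda E$ the dilate, and by $E^{[j]}$ the sum of $j$ copies of $E$. A \emph{cell} is a cube $N^{-1}(\mathbf z+[0,1)^l)$ with $\mathbf z\in\Z^l$. For bounded $E$, let $[E]$ be the set of those $\mathbf z$ whose cell meets $E$, and put
\[
\nu(E)=\#[E].
\]
The following facts are immediate. One has $\nu(E)=\#E$ if the points of $E$ are more than $1/N$ apart. Translating $E$, or thickening it by $O(1/N)$, changes $\nu(E)$ by a bounded factor. Also
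\begin{equation}\label{round}
\nu(E_1\pm\cdots\pm E_j)\asymp_j\#([E_1]\pm\cdots\pm[E_j]),
\end{equation}
and a linear map $\pi:\R^l\to\R^{l'}$ of norm at most $c$ satisfies
\begin{equation}\label{linear}
\nu(\pi E)\ll(1+c)^{l'}\nu(E).
\end{equation}

\section{The major arc}

Let $m\ge6$ be an absolute integer constant, to be chosen in Lemma \ref{lem54}, and put $r_0=k=m^2$. From here to the end of Section \ref{sectrans} we assume that $\rankoff(A)\ge k$. After renumbering the variables, the matrix
\[
M=(2a_{k+i,j})_{1\le i,j\le k}
\]
is invertible. Put $\cX=D_1(N)\times\cdots\times D_k(N)$ and $\cY=D_{k+1}(N)\times\cdots\times D_{2k}(N)$. Define
\[
\phi_j(\xi)=\frac1{3N}\sum_{y\in D_{k+j}(N)}e(y\xi),\qquad
\Phi(\boldsymbol\xi)=\prod_{j=1}^k\phi_j(\xi_j)=\frac1{(3N)^k}\sum_{\mathbf y\in\cY}e(\mathbf y\cdot\boldsymbol\xi),
\]
and
\[
F(\alpha)=\frac1{(3N)^k}\max_{\mathbf u\in\cX}\sum_{\mathbf x\in\cX}|\Phi(\alpha M(\mathbf x-\mathbf u))|.
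\]
All these functions are bounded by $1$ in modulus.

\begin{lemma}\label{lem31}
For $\alpha\ne0$ one has
\begin{equation}\label{SF}
S(\alpha)\ll N^nF(\alpha)^{1/2}\quad\text{and}\quad F(\alpha)\ll\Big(|\alpha|+\frac1{|\alpha|N^2}\Big)^{k/2}.
\end{equation}
In particular,
\begin{equation}\label{Sbound}
S(\alpha)\ll N^n(1+|\alpha|N^2)^{-4}\ \ (\alpha\in\mathfrak M),\qquad S(\alpha)\ll N^n|\alpha|^4\ \ (\alpha\notin\mathfrak M).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_{2k+1},\ldots,x_n$. Then $e(\alpha f)=b(\mathbf x)c(\mathbf y)e(\alpha\mathbf y\cdot M\mathbf x)$, where $\mathbf x\in\cX$, $\mathbf y\in\cY$ and $|b|=|c|=1$. We remove $b$ and $c$ by Cauchy's inequality, as in \cite[Lemma 4.4]{Zhao}. The squared modulus of the sum over $\mathbf x$ and $\mathbf y$ is at most
\[
(3N)^k\sum_{\mathbf y\in\cY}\Big|\sum_{\mathbf x\in\cX}b(\mathbf x)e(\alpha\mathbf y\cdot M\mathbf x)\Big|^2
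\le(3N)^{2k}\sum_{\mathbf x,\mathbf u\in\cX}|\Phi(\alpha M(\mathbf x-\mathbf u))|\le(3N)^{4k}F(\alpha).
\]
This gives the first bound.

The double large sieve \cite[Lemma 2.4]{BI} states the following. If $\mathbf p$ and $\mathbf y$ run over finite subsets of $[-P,P]^k$ and $[-Y,Y]^k$, and $|b|,|c|\le1$, then
\[
\Big|\sum_{\mathbf p,\mathbf y}b(\mathbf p)c(\mathbf y)e(\mathbf p\cdot\mathbf y)\Big|^2\ll_k(1+PY)^k\,\#\{|\mathbf p-\mathbf p'|\le Y^{-1}\}\,\#\{|\mathbf y-\mathbf y'|\le P^{-1}\}.
\]
Take $\mathbf p=\alpha M(\mathbf x-\mathbf u)$, $P\asymp|\alpha|N$ and $Y=N$. Both pair counts are $O(N^k(1+(|\alpha|N)^{-1})^k)$, and the second bound follows for $|\alpha|\ge N^{-2}$. For smaller $\alpha$ it is trivial. Finally, \eqref{Sbound} follows because $k\ge16$ and $F\le1$.
\end{proof}

We write
\[
\mathfrak J(t)=\int_{\mathfrak M}S(\alpha)e(-\alpha t)\,d\alpha.
\]
This is real, and $\mathfrak J(t)\ll N^{n-2}$ by \eqref{Sbound}.

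\begin{lemma}\label{lem32}
If $h,T>0$ and $Th\ge1$, then
\[
\frac{R(N;t,h)}h-\mathfrak J(t)\ll N^{n-2}\Big(\frac1{Th}+\frac h{N^2}\Big)+\int_{\mathfrak m(T)}|S(\alpha)|\,d\alpha,
\]
with an implied constant independent of $h$ and $T$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $[t,t+h]$. By Selberg's construction (see \cite{Vaa}), there are continuous functions $\psi^-\le\chi\le\psi^+$ with $\int|\psi^\pm-\chi|=1/T$ whose Fourier transforms vanish outside $[-T,T]$. Hence $R(N;t,h)$ lies between the two integrals $\int\widehat{\psi^\pm}(\alpha)S(\alpha)\,d\alpha$. For all $\alpha$ one has
\[
|\widehat{\psi^\pm}(\alpha)|\le2h,\qquad\widehat{\psi^\pm}(\alpha)=he(-\alpha t)+O(T^{-1}+h^2|\alpha|).
\]
Use the first estimate on $\mathfrak m(T)$, and the second together with \eqref{Sbound} on $\mathfrak M$.
\end{proof}

Apply \eqref{Sbound} with $D_i=\Z$ and $\alpha=\beta N^{-2}$, and let $N\to\infty$. This shows that $\int_{[-1,1]^n}e(\beta f(\mathbf x))\,d\mathbf x\ll(1+|\beta|)^{-4}$. The image under $f$ of Lebesgue measure on $[-1,1]^n$ therefore has a continuous density $g$ of compact support. For fixed $h$ it follows that, uniformly in $t$,
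\begin{equation}\label{vol}
V(N;t,h)=h\,g(t/N^2)N^{n-2}+o(N^{n-2}).
\end{equation}

\begin{lemma}\label{lem33}
If the sets $D_i$ have densities $\delta_i$, then, uniformly in $t$,
\[
\mathfrak J(t)=\delta_1\cdots\delta_n\,g(t/N^2)N^{n-2}+o(N^{n-2}).
\]
\end{lemma}

\begin{proof}
Give mass $N^{-n}$ to each point $\mathbf x/N$ with $\mathbf x\in\prod D_i(N)$. These measures converge weakly to $\delta_1\cdots\delta_n$ times Lebesgue measure on $[-1,1]^n$. Their images under $f$ converge uniformly on intervals, because the limit has no atoms. Thus for fixed $\eta>0$ and $\tau=t/N^2$,
\[
R(N;t,\eta N^2)=\delta_1\cdots\delta_nN^n\int_\tau^{\tau+\eta}g(u)\,du+o(N^n).
\]
On the other hand, Lemma \ref{lem32} with $h=\eta N^2$ and $T=1/N$ gives
\[
\mathfrak J(t)=\frac{R(N;t,\eta N^2)}{\eta N^2}+O\Big(N^{n-2}\Big(\frac1{\eta N}+\eta\Big)\Big).
\]
Let $N\to\infty$ and then $\eta\to0$, using the uniform continuity of $g$.
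\end{proof}

\section{Estimates for exponential sums and sumsets}

\begin{lemma}\label{lem41}
Let $B\subset[-N,N]$ be separated, and put $\phi(\xi)=(3N)^{-1}\sum_{y\in B}e(y\xi)$. For $L\ge1$ and $\kappa>0$,
\[
\nu(\{\xi\in\R:|\xi|\le LN,\ |\phi(\xi)|\ge\kappa\})\ll L\kappa^{-2}N.
\]
Similarly,
\[
\nu(\{\boldsymbol\xi\in\R^k:|\boldsymbol\xi|\le LN,\ |\Phi(\boldsymbol\xi)|\ge\kappa\})\ll L^k\kappa^{-2}N^k.
\]
\end{lemma}

\begin{proof}
For separated frequencies and $H\ge1$ one has the mean value estimate $\int_{-H}^H|\sum_yb_ye(y\xi)|^2d\xi\ll H\sum_y|b_y|^2$; see \cite[Chapter 7]{Mon}. On a cell $C$,
\[
\sup_C|\phi|^2\le2N\int_C|\phi|^2+N^{-1}\int_C|\phi'|^2.
\]
Summing over the cells which meet $[-LN,LN]$, we get $\sum_C\sup_C|\phi|^2\ll LN$. This implies the first assertion. The second follows on multiplying $k$ such inequalities.
\end{proof}

We need three standard results on finite nonempty sets $X,Y,Z$ in an abelian group; see \cite[Chapters 2 and 6]{TV}. Ruzsa's triangle inequality is $\#Y\,\#(X-Z)\le\#(X-Y)\,\#(Y-Z)$. The Pl\"unnecke--Ruzsa inequality says that if $\#(X-X)\le K\#X$, then every sum of $j$ sets $\pm X$ has at most $K^j\#X$ elements. The Balog--Szemer\'edi--Gowers theorem says that if $K\ge2$ and $x_1-x_2=x_3-x_4$ has at least $(\#X)^3/K$ solutions in $X$, then some $X'\subset X$ satisfies $\#X'\ge K^{-C}\#X$ and $\#(X'-X')\le K^C\#X$. Here $C$ is absolute.

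\begin{lemma}\label{lem42}
Let $K,Z\ge1$, and let each of the bounded sets $E,E',E''\subset\R^l$ meet at least $Z/K$ cells. Suppose that $\nu(E-E')\le KZ$.
\begin{enumerate}
\item[(i)] If $\nu(E'-E'')\le KZ$, then $\nu(E-E'')\ll K^3Z$.
\item[(ii)] Every sum of $j$ sets chosen from $\pm E,\pm E'$ meets $O_j(K^{4j+1}Z)$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{round} and the triangle inequality. By (i), the set $W=E\cup E'$ has $\nu(W-W)\ll K^3Z$. Also $Z/K\le\nu(W)\ll KZ$. Now apply the Pl\"unnecke--Ruzsa inequality to $[W]$.
\end{proof}

\begin{lemma}\label{lem43}
Let $\pi:\R^l\to\R^{l'}$ be linear of norm at most $c$, where $c>0$. For bounded nonempty $X,E\subset\R^l$,
\[
\nu(\pi E)\,\nu(X)\ll_c\nu(\pi X)\,\nu(E+X).
\]
\end{lemma}

\begin{proof}
Some $X'\subset X$ with $\nu(X')\ge\nu(X)/\nu(\pi X)$ is mapped by $\pi$ into a single cell. Choose $\gg_c\nu(\pi E)$ points $\mathbf e\in E$ whose images are more than $(c+1)/N$ apart. The corresponding sets $\mathbf e+X'$ are more than $1/N$ apart, so no cell meets two of them.
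\end{proof}

\begin{lemma}\label{lem44}
Let $U\subset[-N,N]^l$ be separated, and let $\omega\ne0$ be real. Then
\[
\nu(U+\omega U)\gg(\#U)^2N^{-l}\min\{|\omega|N^2,\ |\omega|^{-1}\}^l.
\]
\end{lemma}

\begin{proof}
Put $s=\min\{N,1/(2|\omega|)\}$. Some cube of side $s$ contains a subset $U'$ of $U$ with $\#U'\gg(s/N)^l\#U$. The sets $\mathbf u+\omega U'$ with $\mathbf u\in U$ are at least $1/2$ apart, and each meets $\gg\#U'\min\{1,|\omega|N\}^l$ cells. It remains to note that $s\min\{1,|\omega|N\}\gg\min\{|\omega|N^2,|\omega|^{-1}\}$.
\end{proof}

\section{Quadratic forms with large off-diagonal rank}

\begin{proposition}\label{prop51}
Suppose that $\rankoff(A)\ge k=m^2$, where $m$ is a sufficiently large absolute constant. For every $T\ge1$,
\[
\int_{-T}^T|S(\alpha)|^{1/2}\,d\alpha\ll_TN^{n/2-2}.
\]
\end{proposition}

In this section the implied constants may depend on $m$, $M$ and $T$. Let $1\le K\le N^8$. We write $P\lesssim P'$, or $P'\gtrsim P$, if $P\ll K^CP'$ with a numerical exponent $C$. It is essential that $C$ does not depend on $m$.

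We shall bound the measure of the set where $F(\alpha)\ge1/K$. On this set, \eqref{SF} shows that either $|\alpha|\ll K^{2/k}N^{-2}$ or $|\alpha|\ge c_0K^{-2/k}$, where $c_0>0$ is a constant. Put
\[
\Omega=\{\alpha:\ c_0K^{-2/k}\le|\alpha|\le T,\ F(\alpha)\ge1/K\}.
\]
For $\alpha\in\Omega$ we have
\begin{equation}\label{alpha}
|\alpha|^{-k}\ll K^2\qquad\text{and}\qquad|\alpha|\gg N^{-1/2}.
\end{equation}

Fix a constant $L\ge1$ such that $|\alpha M(\mathbf x-\mathbf u)|\le LN$ for $|\alpha|\le T$ and $\mathbf x,\mathbf u\in\cX$. Let $\cK$ be the set of $\boldsymbol\kappa\in\{1,\frac12,\frac14,\ldots\}^k$ with $\kappa_1\cdots\kappa_k\ge2^{-k-1}/K$. Then $\#\cK\ll(\log2K)^k\ll K$. For $\boldsymbol\kappa\in\cK$ and $I\subset\{1,\ldots,k\}$, put
\[
\Sigma_I(\boldsymbol\kappa)=\prod_{j\in I}\{\xi:\ |\xi|\le LN,\ |\phi_j(\xi)|\ge\kappa_j\}.
\]
We omit the subscript when $I=\{1,\ldots,k\}$. By Lemma \ref{lem41},
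\begin{equation}\label{Sigma}
\nu(\Sigma_I(\boldsymbol\kappa))\ll K^2N^{\#I}.
\end{equation}

\begin{lemma}\label{lem51}
For each $\alpha\in\Omega$ there are $\mathbf u\in\cX$, $\boldsymbol\kappa\in\cK$ and $X\subset\cX$ such that
\[
\#X\gtrsim N^k,\qquad\nu(X-X)\lesssim N^k,\qquad\alpha M(X-\mathbf u)\subset\Sigma(\boldsymbol\kappa).
\]
\end{lemma}

\begin{proof}
Let $\mathbf u$ attain the maximum in the definition of $F(\alpha)$. Then $|\Phi(\alpha M(\mathbf x-\mathbf u))|\ge1/(2K)$ for at least $N^k/(2K)$ points $\mathbf x\in\cX$. For each of them, rounding the moduli of the $k$ factors of $\Phi$ down to powers of $2$ produces an element of $\cK$. Hence a set $X_1$ of $\gtrsim N^k$ of these points satisfies $\alpha M(X_1-\mathbf u)\subset\Sigma(\boldsymbol\kappa)$ for a single $\boldsymbol\kappa$.

With suitable $b(\mathbf x)$ of modulus $1$, Cauchy's inequality gives
\begin{align*}
\frac{\#X_1}{2K}&\le\frac1{(3N)^k}\sum_{\mathbf y\in\cY}\sum_{\mathbf x\in X_1}b(\mathbf x)e(\alpha\mathbf y\cdot M(\mathbf x-\mathbf u))\\
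&\le\Big(\sum_{\mathbf x,\mathbf x'\in X_1}|\Phi(\alpha M(\mathbf x-\mathbf x'))|\Big)^{1/2}.
\end{align*}
Thus $|\Phi(\alpha M(\mathbf x-\mathbf x'))|\ge1/(8K^2)$ for $\gtrsim N^{2k}$ pairs in $X_1^2$. By Lemma \ref{lem41}, the points $\alpha M(\mathbf x-\mathbf x')$ arising from these pairs lie in $O(K^4N^k)$ cells. By \eqref{linear} and \eqref{alpha}, the differences $\mathbf x-\mathbf x'$ lie in $O(K^6N^k)$ cells.

Distinct points of $X_1$ lie in distinct cells. Another application of Cauchy's inequality therefore shows that $\mathbf z_1-\mathbf z_2=\mathbf z_3-\mathbf z_4$ has $\gtrsim N^{3k}$ solutions in $[X_1]$. Since $\#X_1\ll N^k$, the Balog--Szemer\'edi--Gowers theorem and \eqref{round} supply the required subset $X\subset X_1$.
\end{proof}

Divide the rows of $M$ into sets $I_1,\ldots,I_m$ of size $m$. By the Laplace expansion of $\det M$, the columns can be divided into sets $J_1,\ldots,J_m$ of size $m$ so that each submatrix $M_l$, with rows $I_l$ and columns $J_l$, is invertible. Write $\pi_J$ for the projection onto the coordinates in $J$, and put $\cX_l=\pi_{J_l}\cX$.

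For $E,E'\subset\R^m$ we write $E\sim E'$ if
\[
\nu(E)\gtrsim N^m,\qquad\nu(E')\gtrsim N^m,\qquad\nu(E-E')\lesssim N^m.
\]
By Lemma \ref{lem42}(i) this relation is transitive, at the cost of a larger numerical exponent. It survives when either set is translated, thickened by $O(1/N)$, or replaced by a subset meeting $\gtrsim N^m$ cells. We use these properties a fixed number of times, independent of $m$.

\begin{lemma}\label{lem52}
There is $\rho\in(0,1]$ with $\rho^m\gtrsim1$ and the following property. For each $\alpha\in\Omega$ there are $\boldsymbol\kappa\in\cK$, an index $l\le m$, and sets $U\subset\cX_l$ and $V\subset\Sigma_{I_l}(\boldsymbol\kappa)$ such that
\[
V\sim\alpha M_lU\qquad\text{and}\qquad\#U\,\nu(V)\ge\rho\,\#\cX_l\,\nu(\Sigma_{I_l}(\boldsymbol\kappa)).
\]
\end{lemma}

\begin{proof}
Take $\mathbf u$, $\boldsymbol\kappa$ and $X$ from Lemma \ref{lem51}, and put
\[
U_l=\pi_{J_l}X,\qquad V_l=\pi_{I_l}(\alpha M(X-\mathbf u)).
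\]
We first show that $V_l\sim\alpha M_lU_l$ for every $l$. We have $\#U_l\ll N^m$, and $\nu(V_l)\lesssim N^m$ by \eqref{Sigma}. Lemma \ref{lem42}(ii) gives $\nu(X-X+X)\lesssim N^k$. Applying Lemma \ref{lem43} with $E=X-X$ to the maps $\pi_{J_l}$ and $\alpha\pi_{I_l}M$, we find that
\begin{equation}\label{doubling}
\nu(U_l-U_l)\lesssim N^m,\qquad\nu(V_l-V_l)\lesssim N^m.
\end{equation}
By the pigeonhole principle, $\gtrsim N^m$ points of $X$ agree in all coordinates outside $J_l$. Let $U^*\subset U_l$ be their projection. Then $V_l$ contains a translate of $\alpha M_lU^*$, and $\nu(\alpha M_lU^*)=\#U^*\gtrsim N^m$ by \eqref{alpha}. It now follows from \eqref{doubling} and \eqref{linear} that
\[
V_l\sim\alpha M_lU^*\sim\alpha M_lU_l.
\]

A set is contained in the product of its projections. Hence $\prod_l\#U_l\ge\#X$ and $\prod_l\nu(V_l)\ge\nu(\alpha M(X-\mathbf u))=\#X$. In view of \eqref{Sigma},
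\[
\prod_{l=1}^m\frac{\#U_l\,\nu(V_l)}{\#\cX_l\,\nu(\Sigma_{I_l}(\boldsymbol\kappa))}\ge\frac{(\#X)^2}{\#\cX\,\nu(\Sigma(\boldsymbol\kappa))}\gtrsim1.
\]
The index of the largest factor has the required property.
\end{proof}

For each $\alpha\in\Omega$ fix one choice of $\boldsymbol\kappa,l,U,V$ in Lemma \ref{lem52}. We call $(\boldsymbol\kappa,l)$ the \emph{class} of $\alpha$, and we write $U_\alpha,V_\alpha$ for the two sets. Then
\[
W_\alpha=U_\alpha\times[V_\alpha]\quad\text{is a subset of}\quad Z(\boldsymbol\kappa,l)=\cX_l\times[\Sigma_{I_l}(\boldsymbol\kappa)]
\]
of relative density at least $\rho$. The ambient set depends only on the class.

\begin{lemma}\label{lem53}
There is $\Delta\ge1$ with $\Delta^m\lesssim1$ and the following property. If $\alpha,\beta\in\Omega$ have the same class $(\boldsymbol\kappa,l)$ and $\#(W_\alpha\cap W_\beta)\ge\frac12\rho^2\#Z(\boldsymbol\kappa,l)$, then
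\[
|\alpha-\beta|\le\Delta N^{-2}\qquad\text{or}\qquad|\alpha-\beta|\ge\Delta^{-1}.
\]
\end{lemma}

\begin{proof}
Let $U=U_\alpha\cap U_\beta$, and let $V$ be the union of the cells meeting both $V_\alpha$ and $V_\beta$. Since $W_\alpha\cap W_\beta=U\times[V]$, the hypothesis gives
\[
\#U\ge\tfrac12\rho^2\#U_\alpha\gtrsim N^m,\qquad\nu(V)\ge\tfrac12\rho^2\nu(V_\alpha)\gtrsim N^m.
\]
Therefore $\alpha M_lU\sim V\sim\beta M_lU$. We apply $(\alpha M_l)^{-1}$. By \eqref{linear} and \eqref{alpha}, this yields $U\sim(\beta/\alpha)U$.

We may assume that $\omega=1-\beta/\alpha$ is nonzero. As $U+\omega U\subset U+U-(\beta/\alpha)U$, Lemma \ref{lem42}(ii) shows that $\nu(U+\omega U)\lesssim N^m$. Comparing this with Lemma \ref{lem44}, we obtain
\[
\min\{|\omega|N^2,\ |\omega|^{-1}\}^m\lesssim1.
\]
The assertion follows, since $|\alpha-\beta|=|\alpha||\omega|$, $|\alpha|\le T$ and $|\alpha|^{-m}\lesssim1$.
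\end{proof}

\begin{lemma}\label{lem54}
If $m$ is a sufficiently large absolute constant, then for $1\le K\le N^8$ the set of $\alpha\in[-T,T]$ with $F(\alpha)\ge1/K$ has measure $O(K^{1/8}N^{-2})$.
\end{lemma}

\begin{proof}
Consider $q\ge2/\rho$ subsets of a finite set, each of density at least $\rho$, and let $\sigma\ge2$ be the sum of their densities. By Cauchy's inequality, the densities of their intersections, taken over ordered pairs of distinct indices, add up to at least $\sigma^2-\sigma\ge q^2\rho^2/2$. So two of the subsets intersect in density at least $\rho^2/2$.

Now take points of $\Omega$ which lie in one interval of length less than $1/\Delta$ and are more than $\Delta N^{-2}$ apart. By the preceding paragraph and Lemma \ref{lem53}, fewer than $2/\rho$ of them belong to any one class. There are $O((\log2K)^k)$ classes, and $O(\Delta)$ such intervals cover $[-T,T]$. Consequently $\Omega$ has measure
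\[
\ll\Delta^2\rho^{-1}(\log2K)^kN^{-2}\ll K^{C/m}(\log2K)^kN^{-2},
\]
where $C$ is independent of $m$. We choose $m\ge\max\{6,10C\}$. The remaining $\alpha$ with $F(\alpha)\ge1/K$ have measure $O(K^{2/k}N^{-2})$, which is also acceptable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop51}]
Split the integral according to the dyadic size of $F$. By Lemma \ref{lem54},
\[
\int_{-T}^TF(\alpha)^{1/4}\,d\alpha\ll N^{-2}+\sum_{1\le2^j\le N^8}2^{-j/4}\,2^{j/8}N^{-2}\ll N^{-2}.
\]
The first bound in \eqref{SF} now gives the result.
\end{proof}

\section{Quadratic forms of transcendental type}\label{sectrans}

\begin{proposition}\label{prop61}
Suppose that $\rankoff(A)\ge k$ and that $f$ is of transcendental type. For fixed $T$,
\[
\sup_{\alpha\in\mathfrak m(T)}|S(\alpha)|=o(N^n),
\]
uniformly in the separated sets $D_1,\ldots,D_n$.
\end{proposition}

Form a graph on $\{1,\ldots,n\}$ by joining $i\ne j$ when $a_{i,j}\ne0$. To a closed walk $i_0,i_1,\ldots,i_{2r}=i_0$ of even length we attach the numbers
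\begin{equation}\label{walk}
c_0=1,\qquad c_{s+1}=c_s\,\frac{a_{i_{2s+1},i_{2s+2}}}{a_{i_{2s},i_{2s+1}}}\quad(0\le s<r).
\end{equation}
We call $c_r$ the \emph{multiplier} of the walk.

\begin{lemma}\label{lem61}
If $f$ is of transcendental type, then some closed walk of even length has a transcendental multiplier.
\end{lemma}

\begin{proof}
Suppose that all multipliers are algebraic. Let $\mathbb G$ be the multiplicative group of positive reals modulo the positive algebraic numbers, written additively. Let $b_{i,j}\in\mathbb G$ be the class of $|a_{i,j}|$. Assign to the edge $ij$ the involution $u\mapsto-u-b_{i,j}$ of $\mathbb G$, and to a walk the composition of these maps along it. A closed walk of even length gives translation by minus the class of $|c_r|$, and hence the identity.

Fix a vertex in a connected component. All closed walks of odd length at this vertex give the same map, which has the shape $u\mapsto b-u$. This map has a fixed point, since $\mathbb G$ is divisible. Thus some $u\in\mathbb G$ is fixed by every closed walk at the vertex. Transporting $u$ along walks, in each component, we obtain $u_1,\ldots,u_n\in\mathbb G$ with $u_i+u_j+b_{i,j}=0$ on every edge. Representatives $\lambda_i$ of the $u_i$ show that $f$ is of algebraic type.
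\end{proof}

\begin{lemma}\label{lem62}
Fix $\lambda\in\R$ and $K\ge1$. Suppose that for arbitrarily large $N$ there is a separated set $P\subset[-N,N]$ with $\#P\ge N/K$ and $\nu(P-\lambda P)\le KN$. Then $\lambda$ is algebraic.
\end{lemma}

\begin{proof}
Assume that $\lambda$ is transcendental. In this proof the implied constants depend on $\lambda$ and $K$. Put
\[
G=P-P+[-1/N,1/N],\qquad E=(G+G)\cup\lambda G.
\]
By Lemma \ref{lem42}(ii), $\nu(G)\ll N$ and $\nu(E+P)\ll N$. Following Ruzsa, choose a maximal $\Theta\subset E$ such that the translates $\theta+P$, with $\theta\in\Theta$, are more than $1/N$ apart. Then $\#\Theta\le q$ for an integer $q$ independent of $N$, and $E\subset\Theta+G$ by maximality.

By induction, $G^{[j]}\subset\Theta^{[j-1]}+G$, so $G^{[j]}$ is covered by $j^q$ translates of $G$. Similarly, $\lambda^iG$ is covered by $q^i$ translates of $G$.

Put $d=q+1$, and let $H$ be a positive integer. By the pigeonhole principle there is a nonzero polynomial $p(z)=p_0+\cdots+p_dz^d$ with integer coefficients $|p_i|\le H$ and $|p(\lambda)|\ll H^{-d}$. Moreover $p(\lambda)\ne0$. Since $G=-G$ and $0\in G$, we have $p_iG\subset G^{[H]}$. Hence $p_i\lambda^iG$ is covered by $q^i$ translates of $G^{[H]}$. As $P$ lies in a translate of $G$, the set $P+p(\lambda)P$ is covered by $O(1)$ translates of $G^{[(d+1)H+1]}$. Therefore
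\[
\nu(P+p(\lambda)P)\ll H^qN.
\]
When $N\ge1/|p(\lambda)|$, Lemma \ref{lem44} shows that the left side is $\gg H^{q+1}N$. This is impossible for large $H$.
\end{proof}

We write $\mathbb E$ for an average over a finite set. Let $w$ be a function on $P\times P'$ with mean $d$. We call it \emph{$\varepsilon$-regular} if
\[
|\mathbb E_{x\in P,\,y\in P'}(w(x,y)-d)b(x)c(y)|\le\varepsilon
\]
for all complex functions $b,c$ bounded by $1$. The next lemma is a form of Szemer\'edi's regularity lemma \cite{Sz}.

\begin{lemma}\label{lem63}
For $\varepsilon>0$ there is $L_0=L_0(\varepsilon,n)$ with the following property. Let $B_1,\ldots,B_n$ be finite nonempty sets, and for $i<j$ let $w_{i,j}$ be a function on $B_i\times B_j$ bounded by $1$. Then each $B_i$ has a partition into at most $L_0$ parts such that, for all $i<j$, the products of parts on which $w_{i,j}$ is not $\varepsilon$-regular cover a proportion at most $\varepsilon$ of $B_i\times B_j$.
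\end{lemma}

\begin{proof}
Begin with the trivial partitions. Suppose that the conclusion fails for some pair $i<j$. On each irregular product of parts, the defining average exceeds $\varepsilon/16$ for suitable indicator functions $b$ and $c$. Refine the partitions by all the corresponding sets. The mean square of the conditional expectation of $w_{i,j}$ increases by at least $\varepsilon^3/256$, and those of the other functions do not decrease. The process therefore stops within $256n^2\varepsilon^{-3}$ steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop61}]
Fix a closed walk $i_0,\ldots,i_{2r}$ with transcendental multiplier $\lambda=c_r$. Necessarily $r\ge2$. Suppose that for some $\eta>0$ and arbitrarily large $N$ there are sets $D_i$ and a point $\alpha\in\mathfrak m(T)$ with $|S(\alpha)|\ge\eta N^n$. Constants may now depend on $\eta$, $T$ and the walk. We have $\#D_i(N)\gg N$ for every $i$, and $|\alpha|\gg1$ by \eqref{Sbound}.

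Put $\theta=3^{-n}\eta/2$, and choose $\varepsilon>0$ so small that
\[
2n^2\varepsilon\le\theta\qquad\text{and}\qquad32\varepsilon\theta^{-4}\le1/(40r).
\]
Apply Lemma \ref{lem63} with $B_i=D_i(N)$ and $w_{i,j}(x,y)=e(2\alpha a_{i,j}xy)$. Call a product of parts $P_1\times\cdots\times P_n$ \emph{good} if $\#P_i\ge\varepsilon\#B_i/L_0$ for all $i$, and $w_{i,j}$ is $\varepsilon$-regular on $P_i\times P_j$ for all $i<j$. The other products cover a proportion at most $n^2\varepsilon$ of $\prod B_i$.

On a good product, let $d_{i,j}=d_{j,i}$ be the mean of $w_{i,j}$. In the identity
\[
e(\alpha f(\mathbf x))=\prod_ie(\alpha a_{i,i}x_i^2)\prod_{i<j}w_{i,j}(x_i,x_j)
\]
replace the $w_{i,j}$ by $d_{i,j}$ one at a time. Each step alters the mean by at most $\varepsilon$. So the mean of $e(\alpha f)$ on a good product has modulus at most $\prod_{i<j}|d_{i,j}|+n^2\varepsilon$. The mean on $\prod B_i$ has modulus at least $2\theta$. Hence there is a good product on which $|d_{i,j}|\ge\theta$ for all $i\ne j$. We fix it, and note that $\#P_i\gg N$.

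Let $i,j,l$ be the vertices $i_{2s},i_{2s+1},i_{2s+2}$ of the walk. For $x\in P_i$ and $z\in P_l$ put
\[
\Psi(x,z)=\mathbb E_{y\in P_j}e(2\alpha y(a_{i,j}x-a_{j,l}z)),\qquad d=d_{i,j}\overline{d_{j,l}}.
\]
The same replacement argument gives $|\mathbb E\Psi-d|\le2\varepsilon$ and $|\mathbb E|\Psi|^2-|d|^2|\le4\varepsilon$. Thus $\mathbb E|\Psi-d|^2\le8\varepsilon$. It follows that $|\Psi(x,z)|\ge\theta^2/2$ for all but a proportion $1/(40r)$ of the pairs $(x,z)$. We apply Lemma \ref{lem41} with $B=P_j$, and recall \eqref{walk} and the bound $|\alpha|\gg1$. This produces a set $E_s\subset\R$ with $\nu(E_s)\ll N$ such that
\begin{equation}\label{rel}
c_sx_s-c_{s+1}x_{s+1}\in E_s
\end{equation}
for all but a proportion $1/(40r)$ of the pairs $(x_s,x_{s+1})\in P_{i_{2s}}\times P_{i_{2s+2}}$.

Discard from $P_{i_0}$ the points which, taken as $x_0$, violate \eqref{rel} for more than a tenth of the $x_1$. Discard also those which, taken as $x_r$, violate it for more than a tenth of the $x_{r-1}$. The remaining set $P$ has $\#P\ge\frac12\#P_{i_0}\gg N$. For any $x_0,x_r\in P$, all $r$ relations \eqref{rel} hold for at least half of the tuples $(x_1,\ldots,x_{r-1})$.

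For large $N$, distinct tuples $(x_1,\ldots,x_{r-1})$ place the $r$ numbers in \eqref{rel} in distinct $r$-tuples of cells. The sum of these numbers is $x_0-\lambda x_r$. So each point of $P-\lambda P$ arises from $\gg N^{r-1}$ elements of $[E_0]\times\cdots\times[E_{r-1}]$. There are $O(N^r)$ such elements, and each determines the sum to within $r/N$. We conclude that $\nu(P-\lambda P)\ll N$, contrary to Lemma \ref{lem62}.
\end{proof}

\section{Quadratic forms of algebraic type}\label{secalg}

In this section we prove Theorem \ref{thm3}, for which no rank condition is needed. Let $\mathbb K\subset\R$ be a number field with ring of integers $\mathcal O$. Let $\sigma$ run over the embeddings of $\mathbb K$ into $\mathbb C$ other than the inclusion, and put
\[
\Lambda(\varepsilon)=\{x\in\mathcal O:\ |\sigma(x)|\le\varepsilon\text{ for all }\sigma\}.
\]
This is a Delone set for every $\varepsilon>0$ (see \cite{Mey}). If $\mathbb K=\Q$, it is $\Z$. In general, its nonzero differences are bounded away from zero because their norms are nonzero integers. The set $\Lambda(C)$ has bounded gaps for large $C$, since $\mathcal O$ is a lattice in $\mathbb K\otimes\R$. Finally $\gamma\Lambda(C)\subset\Lambda(\varepsilon)$ for any nonzero $\gamma\in\Lambda(\varepsilon/C)$, and such a $\gamma$ exists by Minkowski's theorem.

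The diagonal coefficients of $f$ are arbitrary real numbers. We handle them with a familiar instance of polynomial recurrence along finite sums.

\begin{lemma}\label{lem71}
For $\varepsilon>0$ there is $r$ such that, for all real $a,x_1,\ldots,x_r$, some nonempty $E\subset\{1,\ldots,r\}$ satisfies $\|a(\sum_{i\in E}x_i)^2\|\le\varepsilon$.
\end{lemma}

\begin{proof}
By Davenport's theorem \cite{Dav} there is an integer $L=L(\varepsilon)$ such that $\min_{1\le l\le L}\|ul^2+vl\|\le\varepsilon/2$ for all real $u,v$. Divide $[0,1)$ into finitely many intervals of length at most $\varepsilon/(2L^2)$. Colour a pair $i<j$ by the two intervals containing the fractional parts of $ax_i^2$ and $2ax_ix_j$. For large $r$, Ramsey's theorem gives a monochromatic set of $L+1$ indices.

Let $p,q$ be points of the two intervals forming its colour, and let $E$ consist of its first $l\le L$ indices. Modulo $1$, the number $a(\sum_{i\in E}x_i)^2$ is within $\varepsilon/2$ of $lp+\binom l2q$. For a suitable $l$, the latter is within $\varepsilon/2$ of an integer.
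\end{proof}

\begin{lemma}\label{lem72}
For $a\in\R$ and $\varepsilon>0$, the set $D=\{x\in\Lambda(\varepsilon):\|ax^2\|\le\varepsilon\}$ is a Delone set.
\end{lemma}

\begin{proof}
Otherwise $D$ misses arbitrarily long intervals. Take $r$ from Lemma \ref{lem71}. Since $\Lambda(\varepsilon/r)$ has bounded gaps, we can choose in it successively $x_1,\ldots,x_r$ so that the distance from $x_j$ to $D$ exceeds $|x_1|+\cdots+|x_{j-1}|$. Every nonempty subset sum then lies in $\Lambda(\varepsilon)\setminus D$. This contradicts Lemma \ref{lem71}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Multiplying all the $\lambda_i$ by a suitable positive integer, we may assume that the numbers $b_{i,j}=2\lambda_i\lambda_ja_{i,j}$ with $i\ne j$ are algebraic integers. Let $\mathbb K$ be the field that they generate. For $x,y\in\Lambda(\varepsilon)$,
\[
b_{i,j}xy=\operatorname{Tr}_{\mathbb K/\Q}(b_{i,j}xy)-\sum_\sigma\sigma(b_{i,j})\sigma(x)\sigma(y),
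\]
and therefore $\|b_{i,j}xy\|\ll\varepsilon^2$. Put
\[
D_i=\{\lambda_ix:\ x\in\Lambda(\varepsilon),\ \|\lambda_i^2a_{i,i}x^2\|\le\varepsilon\}.
\]
These are Delone sets by Lemma \ref{lem72}, and $\|f(\mathbf x)\|\ll\varepsilon+\varepsilon^2$ on their product. It suffices to take $\varepsilon$ small.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

By Proposition \ref{prop51}, for $T\le T_0$ and fixed $T_0\ge1$ we have
\begin{equation}\label{minor}
\int_{\mathfrak m(T)}|S(\alpha)|\,d\alpha\ll_{T_0}N^{n-2}\sup_{\alpha\in\mathfrak m(T)}\big(N^{-n}|S(\alpha)|\big)^{1/2}.
\end{equation}
Lemma \ref{lem32} with $h=T=1$ now gives \eqref{upper} for large $N$, and for bounded $N$ that estimate is trivial. For fixed $h\ge1$, take instead $T=h^{-1/2}$ and $T_0=1$. By \eqref{Sbound}, the right side of \eqref{minor} is $O(h^{-1}N^{n-2})$. Hence
\[
R(N;t,h)=h\mathfrak J(t)+O(h^{1/2}N^{n-2})+o(N^{n-2}).
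\]
Together with Lemma \ref{lem33} and \eqref{vol}, this yields \eqref{longh}. Theorem \ref{thm2} is proved.

Next let $f$ be of transcendental type, and fix $h>0$ and $T\ge\max\{1,1/h\}$. By Proposition \ref{prop61}, the right side of \eqref{minor} is $o(N^{n-2})$. Lemmas \ref{lem32} and \ref{lem33}, with \eqref{vol}, show that
\[
R(N;t,h)=\delta_1\cdots\delta_nV(N;t,h)+O(T^{-1}N^{n-2})+o(N^{n-2}),
\]
where the $O$-constant is independent of $T$. Since $T$ may be arbitrarily large, Theorem \ref{thm1} follows.

It remains to deduce the corollaries. In both, the transcendence condition is necessary by Theorem \ref{thm3}. For the other assertions, note that a Delone set contains a separated subset of positive density. Indeed, for large $L$ one can select a point from each interval $[2jL,(2j+1)L]$ with $j\in\Z$. We pass to such subsets.

If $f$ is indefinite, then it has a zero in $(-1,1)^n$ at which its gradient does not vanish, and so $g(0)>0$. In this case fix $t$ and let $N\to\infty$. If $f$ is positive definite, choose $\tau>0$ with $g(\tau)>0$, put $N=(t/\tau)^{1/2}$ and let $t\to\infty$. In either case $V(N;t,h)\gg hN^{n-2}$ for large $N$, by \eqref{vol}.

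Thus \eqref{longh} gives $R(N;t,h)>0$ for large $N$, provided that $h$ exceeds a constant depending only on $f$ and the densities. For $f$ of transcendental type, Theorem \ref{thm1} gives the same conclusion for every fixed $h>0$. This establishes Corollaries \ref{cor1} and \ref{cor2}.

\end{document}
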